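\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{SpinPin}{SpinPin}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\OSp}{\mathcal{OS}p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\os}{\mathfrak{os}}
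\newcommand{\fR}{\mathfrak R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\llrr}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Spin/Pin-Structures\\ and\\ Parities of Framed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Geometers usually define Spin- and Pin-structures by principal bundles, while open and real Gromov-Witten theory uses them through trivializations. Chen and Zinger \cite{CZ} compare three definitions: by principal bundles, by trivializations over a 2-skeleton, and by trivializations over loops as in \cite{GZ}. Their first main theorem, \cite[Theorem~1.4]{CZ}, says that each definition satisfies a list of seven properties and that the three are canonically equivalent. Their proof checks the list separately for each definition and then compares the results. It occupies Sections~2--5 of \cite{CZ} and relies on two appendices. The present note gives a short proof of the whole statement, including non-orientable bundles, bundles of ranks 1 and~2, and the loop definition over arbitrary spaces.

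We work with a single object, which we call a parity. It is a mod~2 function on the loops in the bundle of \emph{all} frames of an orientable vector bundle. It makes sense in every rank and over every space, and it involves no choice of orientation. Each operation in the list becomes a one-line formula, and every sign comes from one computation with two M\"obius bands. The three definitions are then identified with parities. Neither non-abelian \v Cech cohomology nor a calculus of homomorphisms between Pin groups is needed, and no result of \cite{CZ} enters the proof.

The underlying ideas are classical. Milnor \cite{Mi} described a Spin-structure as a cohomology class on the oriented frame bundle. The resulting proof of the existence criterion, and the direct sum of such classes, can be found in \cite[Section~II.1]{LM}. Johnson \cite{Jo} evaluated these classes on framed loops in surfaces. The passage between Pin-structures on $V$ and Spin-structures on $V\oplus\det V$ or $V\oplus3\det V$ is in \cite[Section~1]{KT}. Spin-structures are also compared through their restrictions to loops in \cite[Section~2]{DLWY} and \cite[Section~8]{He}. What this note adds is the orientation-free formulation and the derivation of the full theorem from it.

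The same formulas prove the companion theorem on the relative structures of \cite{FOOO,So}, which is \cite[Theorem~6.4]{CZ}. We include it in Section~\ref{rel_sec}. Earlier treatments of relative Spin-structures without triangulations, by \v Cech cochains, appear in \cite{WW,Sc}. The later chapters of \cite{CZ}, on Cauchy-Riemann operators and Welschinger's invariants, apply these two theorems and are not reproved here.

\section{Introduction}

Section~\ref{dfn_subs} recalls the three definitions and states the theorem. The seven properties to which it refers are listed in Section~\ref{prop_subs}. All (co)homology is singular with $\Z_2$-coefficients. Stiefel-Whitney classes over a general space are those of the pullback to a CW approximation. Vector bundles are real and, unless stated otherwise, of positive rank.

\subsection{Definitions and main theorem}\label{dfn_subs}

Let $V$ be a rank $n$ vector bundle over a space $Y$. We write $\tau$ for the trivial oriented line bundle and $\lambda(V)$ for the top exterior power of~$V$. A basis $\phi$ of a fiber of $V$ determines an element $\det\phi$ of $\lambda(V)$. Throughout,
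\[
k=2\pm1,\qquad V_\pm=V\oplus k\lambda(V),\qquad \phi_\pm=(\phi,\det\phi,\ldots,\det\phi).
\]
Since $k$ is odd, the bases $\phi_\pm$ all define the same orientation $\fo_V^\pm$ on $V_\pm$.

The group $\Spin(n)$ is the connected double cover of $\SO(n)$ if $n\ge2$, and $\Spin(1)=\Z_2$. The groups $\Pin^+(n)$ and $\Pin^-(n)$ are its extensions to double covers of $\Or(n)$ in which the lifts of a reflection have order 2 and~4, respectively.

\begin{dfn}\label{dfn1}
Suppose $Y$ is paracompact, and choose a metric on $V$. A \textsf{$\Pin^\pm$-structure} on $V$ is a principal $\Pin^\pm(n)$-bundle with an equivariant double covering of the orthonormal frame bundle $\Or(V)$ over~$Y$. For an orientation $\fo$ on $V$, a \textsf{Spin-structure} on $(V,\fo)$ is defined likewise from $\Spin(n)$ and $\SO(V,\fo)$. Both are taken up to equivariant isomorphisms over the frame bundle.
\end{dfn}

\begin{dfn}\label{dfn2}
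Suppose $Y$ is a CW complex and $n\ge3$. A \textsf{Spin-structure} on $(V,\fo)$ is a homotopy class of oriented trivializations of $V$ over the 2-skeleton $Y_2$.
\end{dfn}

A \textsf{loop} is a continuous map from $S^1$. A \textsf{bordered surface} is a compact surface whose boundary may be empty.

\begin{dfn}\label{dfn3}
Suppose $Y$ is any space and $n\ge3$. A \textsf{Spin-structure} on $(V,\fo)$ assigns to each loop $\alpha$ in $Y$ a homotopy class $\fs_\alpha$ of oriented trivializations of $\alpha^*V$, subject to the following condition. For each map $G\colon\Sigma\to Y$ from a bordered surface, some oriented trivialization of $G^*V$ restricts to the assigned class on every boundary circle, however that circle is parametrized.
\end{dfn}

In the last two perspectives, a Spin-structure in rank $n\le2$ means one on $(3-n)\tau\oplus V$, and a $\Pin^\pm$-structure on $V$ means a Spin-structure on $(V_\pm,\fo_V^\pm)$. In any perspective, $\Sp(V,\fo)$ and $\cP^\pm(V)$ denote the sets of Spin- and $\Pin^\pm$-structures. The set $\OSp(V)$ of \textsf{OSpin-structures} is the disjoint union of the sets $\Sp(V,\fo)$ over all orientations~$\fo$. If $(V,\fo)$ is split into oriented line bundles, the frames consisting of positive vectors in the summands determine a distinguished element $\os_0(V,\fo)$.

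\begin{thm}[{\cite[Theorem~1.4]{CZ}}]\label{main_thm}
Let $V$ be a vector bundle over a topological space $Y$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The properties of Section~\ref{prop_subs} hold for Definition~\ref{dfn1} if $Y$ is paracompact and locally contractible, for Definition~\ref{dfn2} if $Y$ is a CW complex, and for Definition~\ref{dfn3} always.
\item If $Y$ is paracompact and locally contractible, the sets $\OSp(V)$ and $\cP^\pm(V)$ of Definition~\ref{dfn1} are canonically identified with those of Definition~\ref{dfn3}. The identifications preserve the elements $\os_0(V,\fo)$ and all actions and operations of Section~\ref{prop_subs}.
\item If $Y$ is a CW complex, the same holds for Definitions~\ref{dfn1} and~\ref{dfn2}.
\end{enumerate}
\end{thm}

We introduce parities in Section~\ref{parity_sec}, verify the properties for them in Section~\ref{prop_sec}, and identify them with each of the three definitions in Section~\ref{equiv_sec}. Proposition~\ref{unique_prp} shows that the operations so obtained are forced, and thus are the familiar ones.

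\subsection{Properties of Spin- and Pin-structures}\label{prop_subs}

All actions and maps below are required to be \textsf{natural}. This means that they commute with pullbacks by bundle isomorphisms and by maps of base spaces, the latter being cellular in the case of Definition~\ref{dfn2}. All maps are also required to be $H^1(Y)$-equivariant in each input.

\begin{SpinPin}[Obstruction to Existence]
The sets $\Sp(V,\fo)$ and $\cP^+(V)$ are nonempty exactly when $w_2(V)=0$. The set $\cP^-(V)$ is nonempty exactly when $w_2(V)=w_1(V)^2$.
\end{SpinPin}

\begin{SpinPin}[Affine Structure]
When nonempty, $\Sp(V,\fo)$ and $\cP^\pm(V)$ carry free transitive actions of $H^1(Y)$. If $V=V'\oplus V''$, with one summand allowed to be zero, $m=\rk V'$, and $\Psi(v',v'')=(-v',v'')$, then
\begin{equation}\label{Psi_e}
\Psi^*\fp=\big((m-1)w_1(V')+m\,w_1(V'')\big)\cdot\fp\qquad\forall\,\fp\in\cP^\pm(V).
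\end{equation}
\end{SpinPin}

\begin{SpinPin}[Orientation Reversal]
There is an involution $\os\mapsto\ov\os$ of $\OSp(V)$ taking $\Sp(V,\fo)$ to $\Sp(V,\ov\fo)$. It takes $\os_0(V,\fo)$ to $\os_0(V,\ov\fo)$, where the last summand of the splitting is reversed.
\end{SpinPin}

\begin{SpinPin}[Reduction]
There are bijections $\fR^\pm_\fo\colon\cP^\pm(V)\to\Sp(V,\fo)$ with $\fR^\pm_{\ov\fo}(\fp)=\ov{\fR^\pm_\fo(\fp)}$.
\end{SpinPin}

\begin{SpinPin}[Stability]
There are bijections $\St\colon\OSp(V)\to\OSp(\tau\oplus V)$ and $\St\colon\cP^\pm(V)\to\cP^\pm(\tau\oplus V)$. With $\St\,\fo$ denoting the induced orientation on $\tau\oplus V$, they satisfy
\[
\St\,\os_0(V,\fo)=\os_0(\tau\oplus V,\St\,\fo),\qquad
\St\,\ov\os=\ov{\St\,\os},\qquad
\St\circ\fR^\pm_\fo=\fR^\pm_{\St\,\fo}\circ\St.
\]
\end{SpinPin}

\begin{SpinPin}[Correspondences]
There are bijections $\Co^\pm\colon\cP^\pm(V)\to\Sp(V_\pm,\fo_V^\pm)$ which commute with $\St$ under the identification $(\tau\oplus V)_\pm=\tau\oplus V_\pm$.
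\end{SpinPin}

Let $\fe$ be an exact sequence $0\to V'\to V\to V''\to0$. Bases $\phi'$ of $V'_y$ and $\phi''$ of $V''_y$, together with a splitting of $\fe$ at $y$, give a basis $\phi'\oplus\phi''$ of $V_y$. Orientations $\fo'$ and $\fo''$ thus induce an orientation $\fo'_\fe\fo''$ on~$V$. An $\fo'$-positive trivialization of $\lambda(V')$ identifies $\lambda(V)=\lambda(V')\otimes\lambda(V'')$ with $\lambda(V'')$ and yields an exact sequence
\[
\fe^\pm_{\fo'}\colon\quad 0\lra V'\lra V_\pm\lra V''_\pm\lra0.
\]
Such a trivialization need not exist if $Y$ is not paracompact. As in \cite{CZ}, we therefore also allow \textsf{loopwise} exact sequences. One of these is a homotopy class of exact sequences over each loop, such that the classes on the boundary of any bordered surface mapped to $Y$ extend over that surface. The sequence $\fe^\pm_{\fo'}$ always exists in this sense. The next property presupposes that $\fo'_\fe\fo''$ is continuous in $y$, which is automatic for ordinary sequences and for~$\fe^\pm_{\fo'}$.

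\begin{SpinPin}[Short Exact Sequences]
Each $\fe$ determines maps
\[
\llrr{\cdot,\cdot}_\fe\colon\OSp(V')\times\OSp(V'')\to\OSp(V),\qquad
\llrr{\cdot,\cdot}_\fe\colon\OSp(V')\times\cP^\pm(V'')\to\cP^\pm(V).
\]
For $\os'\in\Sp(V',\fo')$, $\os''\in\Sp(V'',\fo'')$, $\fp''\in\cP^\pm(V'')$, $\fp\in\cP^\pm(V)$, and OSpin-structures $\os_1,\os_2$ on any two bundles, the following hold.
\begin{enumerate}[label=(ses\arabic*),leftmargin=*]
\item $\llrr{\os_0(V',\fo'),\os_0(V'',\fo'')}_\oplus=\os_0\big((V',\fo')\oplus(V'',\fo'')\big)$ for split bundles.
\item $\llrr{\os',\os''}_\fe\in\Sp(V,\fo'_\fe\fo'')$ and $\fR^\pm_{\fo'_\fe\fo''}\llrr{\os',\fp''}_\fe=\llrr{\os',\fR^\pm_{\fo''}\fp''}_\fe$.
\item $\llrr{\ov{\os'},\fp''}_\fe=w_1(V'')\cdot\llrr{\os',\fp''}_\fe$ and $\Co^\pm\llrr{\os',\fp''}_\fe=\llrr{\os',\Co^\pm\fp''}_{\fe^\pm_{\fo'}}$.
\item $\llrr{\os_1,\llrr{\os_2,\fp''}_\oplus}_\oplus=\llrr{\llrr{\os_1,\os_2}_\oplus,\fp''}_\oplus$.
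\item $\St\,\fp=\llrr{\os_0(\tau),\fp}_\oplus$.
\item $\Co^\pm\fp=\llrr{\fR^\pm_\fo\fp,\os_0(k\lambda(V))}_\oplus$, with $\lambda(V)$ oriented by an orientation $\fo$ on $V$.
\end{enumerate}
\end{SpinPin}

\section{Topological preliminaries}\label{parity_sec}

We define and classify parities in Section~\ref{parity_subs}. Section~\ref{sum_subs} constructs their sums and carries out the only sign computation needed for the seven properties.

\subsection{Parities}\label{parity_subs}

A \textsf{test surface} in a space $Z$ is a map $G\colon\Sigma\to Z$ from a connected bordered surface with nonempty boundary, together with arbitrary parametrizations of its boundary circles. For a $\Z_2$-valued function $f$ on the loops in $Z$, let $f(\partial G)$ be the sum of its values on these circles. Since $\Sigma$ retracts onto a graph, every orientable bundle over it is trivial.

\begin{lmm}\label{loop_lmm}
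A $\Z_2$-valued function $f$ on the loops in $Z$ is the evaluation of a class in $H^1(Z)$ if and only if $f(\partial G)=0$ for every test surface $G$. This class is unique.
\end{lmm}

\begin{proof}
The condition is necessary because $\partial\Sigma$ is null-homologous in~$\Sigma$. Conversely, annuli show that $f$ is homotopy invariant. Pairs of pants then show that $f$ is a homomorphism on the fundamental group of each path component. Such collections of homomorphisms are precisely the elements of $H^1(Z)$.
\end{proof}

For a loop $g$ in $\GL(n)=\GL(n,\R)$, set $\eta(g)=0$ if $g\oplus I_2$ is contractible in $\GL(n+2)$, and $\eta(g)=1$ otherwise. For $N\ge3$, each component of $\GL(N)$ has fundamental group $\Z_2$, generated by a full rotation in one plane. Hence $\eta$ is a class in $H^1(\GL(n))$. It is unchanged by stabilization and by multiplication by constant matrices on either side. A pointwise product of loops is homotopic to the concatenation of their translates, so
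\begin{equation}\label{eta_e}
\eta(gh)=\eta(g)+\eta(h),\qquad \eta(g'\oplus g'')=\eta(g')+\eta(g'').
\end{equation}

Let $\pi\colon F(V)\to Y$ be the principal $\GL(n)$-bundle of all bases of the fibers of~$V$. A \textsf{framing} of a map to $Y$ is a lift of it to $F(V)$. This is the same as a trivialization of the pullback of~$V$.

\begin{dfn}
A \textsf{parity} on an orientable bundle $V$ is a class $\sigma\in H^1(F(V))$ such that
\begin{equation}\label{parity_e}
\sigma(\phi g)=\sigma(\phi)+\eta(g)
\end{equation}
for all loops $\phi$ in $F(V)$ and $g$ in $\GL(n)$. We denote the set of parities by $\cS(V)$.
\end{dfn}

Parities pull back under bundle isomorphisms and maps of base spaces. Two framings of the same map differ by a map to $\GL(n)$. Together with Lemma~\ref{loop_lmm}, applied to $F(V)$ and to $\GL(n)$, this has two consequences.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
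\item\label{P1} A parity is determined by its value on one framing of each loop in $Y$.
\item\label{P2} A function $\sigma$ on the loops in $F(V)$ satisfying \eqref{parity_e} is a parity, provided each test surface in $Y$ has \emph{some} framing $\Phi$ with $\sigma(\partial\Phi)=0$.
\end{enumerate}

\begin{prp}\label{torsor_prp}
Let $V$ be an orientable bundle over any space $Y$. Then $\cS(V)\ne\emptyset$ if and only if $w_2(V)=0$. In this case, $H^1(Y)$ acts freely and transitively on $\cS(V)$ by $\xi\cdot\sigma=\sigma+\pi^*\xi$.
\end{prp}

\begin{proof}
Fix an orientation, and let $F^+\subset F(V)$ consist of the positive bases. We first note that restriction gives an identification
\begin{equation}\label{Milnor_e}
\cS(V)=\big\{\sigma\in H^1(F^+)\colon \sigma\text{ restricts to }\eta\text{ on every fiber }\GL^+(n)\big\}.
\end{equation}
Indeed, \eqref{parity_e} with $\phi$ constant is the condition on the right. This condition in turn implies \eqref{parity_e} for positive $\phi$ and $g$, because $\phi g$ is homotopic to the concatenation of $\phi$ with a translate of $g$ in one fiber. The values on negative framings are then forced to be $\sigma(\phi r)=\sigma(\phi)$, where $r$ is a fixed reflection. This extension satisfies \eqref{parity_e} because $\eta(rgr)=\eta(g)$.

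We may assume that $Y$ is path-connected. The Serre spectral sequence of $F^+\to Y$ gives an exact sequence
\[
0\lra H^1(Y)\stackrel{\pi^*}{\lra}H^1(F^+)\lra H^1(\GL^+(n))\stackrel{d_2}{\lra}H^2(Y).
\]
It remains to see that $d_2\eta=w_2(V)$. Both sides vanish if $n=1$. If $n\ge2$, naturality and CW approximation reduce the claim to the universal bundle over $B\SO(n)$. There $F^+$ is contractible, so $d_2\eta\neq0$. The only nonzero element of $H^2(B\SO(n))$ is $w_2$ \cite[Theorem~12.4]{MS}.
\end{proof}

In particular, an equivariant map $\cS(V)\to\cS(W)$ is a bijection whenever $w_2(V)=w_2(W)$.

\subsection{Sums and a sign}\label{sum_subs}

\begin{lmm}\label{sum_lmm}
Let $\fe$ be an exact sequence $0\to V'\to V\to V''\to0$ of orientable bundles, possibly loopwise. For $\sigma'\in\cS(V')$ and $\sigma''\in\cS(V'')$, there is a unique parity $\sigma'\oplus_\fe\sigma''$ on $V$ such that
\begin{equation}\label{sum_e}
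(\sigma'\oplus_\fe\sigma'')(\phi'\oplus\phi'')=\sigma'(\phi')+\sigma''(\phi'')
\end{equation}
for all framings $\phi'$ and $\phi''$ of the same loop. This sum is natural and equivariant in each input.
\end{lmm}

\begin{proof}
Exact sequences split over circles and compact surfaces, and the splittings form a convex set. The homotopy class of $\phi'\oplus\phi''$ thus depends only on $\phi'$, $\phi''$, and the homotopy class of $\fe$ over the loop. Assign the value $\sigma'(\phi')+\sigma''(\phi'')+\eta(g)$ to the framing $(\phi'\oplus\phi'')g$. By \eqref{eta_e}, this is independent of the choice of $\phi'$ and $\phi''$ and satisfies \eqref{parity_e}. Over a test surface, choose framings $\Phi'$ of $V'$ and $\Phi''$ of $V''$. Then $\Phi'\oplus\Phi''$ meets the requirement of~\ref{P2}. The remaining claims follow from \eqref{sum_e} and~\ref{P1}.
\end{proof}

\begin{lmm}\label{sign_lmm}
Suppose $W=W'\oplus W''$ is orientable, with one summand allowed to be zero, and $\Psi(w',w'')=(-w',w'')$. If $\phi$ is a framing of $W$ along a loop $\alpha$, then $\Psi\phi=\phi g$ with $\eta(g)=\langle w_1(W'),\alpha\rangle$. Consequently,
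\[
\Psi^*\sigma=w_1(W')\cdot\sigma\qquad\forall\,\sigma\in\cS(W).
\]
\end{lmm}

\begin{proof}
Changing $\phi$ conjugates $g$ by a loop and so does not change $\eta(g)$. If $\alpha^*W'$ is orientable, so is $\alpha^*W''$, and $g$ is constant for $\phi=\phi'\oplus\phi''$.

Otherwise, each of $\alpha^*W'$ and $\alpha^*W''$ is the sum of a M\"obius line bundle and a trivial bundle. The trivial summands contribute constant matrices. Cut the circle open to $[0,1]$. Choose nowhere vanishing sections $a$ and $b$ of the two M\"obius summands, with $a(1)=-a(0)$ and $b(1)=-b(0)$. Let $R_\theta$ be the rotation of $\R^2$ by $\theta$, and let $D=\mathrm{diag}(-1,1)$. Then $\phi(t)=(a(t),b(t))R_{\pi t}$ closes up to a framing of the sum of these two summands, and
\[
\Psi\phi(t)=(a(t),b(t))\,DR_{\pi t}=\phi(t)\,R_{-2\pi t}D.
\]
Thus $g$ is a full rotation times a constant, and $\eta(g)=1$.
\end{proof}

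\section{Proof of Theorem~\ref{main_thm}: the properties}\label{prop_sec}

In this section, we take
\begin{equation}\label{model_e}
\Sp(V,\fo)=\{\fo\}\times\cS(V),\qquad \cP^\pm(V)=\cS(V_\pm),
\end{equation}
and verify the properties of Section~\ref{prop_subs} over an arbitrary space. If $V$ is split into oriented line bundles, its framings by positive vectors in the summands form a nonempty convex set over each loop and each test surface. By \ref{P1} and \ref{P2}, there is a unique parity $\sigma_0$ vanishing on these framings. We set $\os_0(V,\fo)=(\fo,\sigma_0)$.

For an orientable $V$ and $\fp\in\cS(V_\pm)$, define $\fR\fp\in H^1(F(V))$ by $(\fR\fp)(\phi)=\fp(\phi_\pm)$. This is a parity, because $(\phi g)_\pm=\phi_\pm(g\oplus(\det g)I_k)$ and $\eta$ vanishes on $\GL(1)$. The operations are
\begin{equation}\label{ops_e}
\begin{gathered}
\ov{(\fo,\sigma)}=(\ov\fo,\sigma),\qquad
\fR^\pm_\fo\fp=(\fo,\fR\fp),\qquad
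\Co^\pm\fp=(\fo_V^\pm,\fp),\qquad
\St=\llrr{\os_0(\tau),\cdot\,}_\oplus,\\
\llrr{(\fo',\sigma'),(\fo'',\sigma'')}_\fe=(\fo'_\fe\fo'',\sigma'\oplus_\fe\sigma''),\qquad
\llrr{(\fo',\sigma'),\fp''}_\fe=\sigma'\oplus_{\fe^\pm_{\fo'}}\fp''.
\end{gathered}
\end{equation}
Each of them is natural and equivariant.

\begin{proof}[\textbf{Proof of SpinPin 1,2 properties}]
The Whitney formula gives $w_2(V_-)=w_2(V)+w_1(V)^2$ and $w_2(V_+)=w_2(V)$. Everything except \eqref{Psi_e} now follows from Proposition~\ref{torsor_prp}. The automorphism of $V_\pm$ induced by $\Psi$ is $-1$ on $V'$, $+1$ on $V''$, and $(-1)^m$ on $k\lambda(V)$. Since $k$ is odd, its $(-1)$-eigenbundle has first Stiefel-Whitney class
\[
w_1(V')+m\big(w_1(V')+w_1(V'')\big).
\]
Lemma~\ref{sign_lmm} thus gives \eqref{Psi_e}.
\end{proof}

\begin{proof}[\textbf{Proof of SpinPin 3,4 properties}]
Reversing a summand multiplies the framings that define $\sigma_0$ by a constant matrix, so $\sigma_0$ is unchanged. The map $\fR$ is a bijection because $w_2(V_\pm)=w_2(V)$ for orientable~$V$. It does not depend on $\fo$, which is the identity required in SpinPin~4.
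\end{proof}

\begin{proof}[\textbf{Proof of SpinPin 7 property}]
Statements (ses1) and (ses5) and the first part of (ses2) hold by definition. For an $\fo'$-positive $\phi'$, trivializing $\lambda(V')$ by $\det\phi'$ gives
\begin{equation}\label{pm_e}
(\phi'\oplus\phi'')_\pm=\phi'\oplus\phi''_\pm,
\end{equation}
where the sum on the right is taken in $\fe^\pm_{\fo'}$. This sequence therefore respects the orientations $\fo'$, $\fo_V^\pm$, and $\fo_{V''}^\pm$. The second part of (ses3) is then the definition of $\llrr{\os',\fp''}_\fe$.

Replacing $\fo'$ by $\ov{\fo'}$ leaves $\sigma'$ unchanged. It composes the projection $V_\pm\to V''_\pm$ with the automorphism negating $k\lambda(V'')$. By Lemma~\ref{sign_lmm}, this changes the sum by $w_1(k\lambda(V''))=w_1(V'')$, which is the first part of (ses3).

For the remaining identities we use \ref{P1}. By \eqref{pm_e}, both sides of the second part of (ses2) take the value $\sigma'(\phi')+\fp''(\phi''_\pm)$ on $\phi'\oplus\phi''$. Both sides of (ses6) take the value $\fp(\phi_\pm)$ on $\phi_\pm$, for $\phi$ positive. In (ses4), write $\os_i=(\fo_i,\sigma_i)$. Let $\phi_i$ be positive framings and $\psi$ be a framing of~$V''_\pm$. Both sides identify the determinant lines by means of $\det\phi_1\otimes\det\phi_2$, and both take the value $\sigma_1(\phi_1)+\sigma_2(\phi_2)+\fp''(\psi)$ on $\phi_1\oplus\phi_2\oplus\psi$.
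\end{proof}

\begin{proof}[\textbf{Proof of SpinPin 5,6 properties}]
The maps $\St$ are bijections because adding $\tau$ does not change $w_2$. They commute with $\os\mapsto\ov\os$, since this involution does not affect the parity. The other three identities are the cases $V'=\tau$ of (ses1), (ses2), and (ses3).
\end{proof}

\section{Equivalence of Definitions~\ref{dfn1}, \ref{dfn2}, and \ref{dfn3}}\label{equiv_sec}

We identify each of the three definitions with \eqref{model_e}. Section~\ref{high_subs} treats Spin-structures in rank at least~3. Section~\ref{low_subs} reduces all other cases to this one and completes the proof.

\subsection{Spin-structures in rank at least 3}\label{high_subs}

Polar decomposition retracts the frame bundle onto the orthonormal frame bundle of any metric, equivariantly with respect to $\Or(n)$. We use it without further mention.

\begin{prp}\label{equiv_prp}
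Suppose $(V,\fo)$ has rank $n\ge3$ and $Y$ is as in Theorem~\ref{main_thm}(1). In each perspective, there is a natural bijection from $\Sp(V,\fo)$ to $\cS(V)$. The corresponding parity $\sigma$ is
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item the class of the double cover of $\SO(V,\fo)$, for Definition~\ref{dfn1};
\item the parity with $\Phi^*\sigma=0\in H^1(Y_2)$, where $\Phi$ is the given trivialization, for Definition~\ref{dfn2};
\item the parity vanishing on all framings in the classes $\fs_\alpha$, for Definition~\ref{dfn3}.
\end{enumerate}
\end{prp}

\begin{proof}
(a) The space $P=\SO(V,\fo)$ is locally path-connected and semilocally simply connected, so its double covers are classified by $H^1(P)$. By \eqref{Milnor_e}, $\cS(V)$ corresponds to the double covers $\wt P\to P$ that are connected over each fiber of $P$. Every Spin-structure is such a cover.

Conversely, let $\wt P$ be such a cover. Since $\Spin(n)$ is connected and simply connected, the map
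\[
\wt P\times\Spin(n)\lra P\times\SO(n)\lra P
\]
has a unique lift to $\wt P$ that is the identity on $\wt P\times\{1\}$. By the uniqueness of lifts, this is an action, it is the only action compatible with that on $P$, and every isomorphism of covers is equivariant. Near each point of $Y$, a local section of $P$ lifts to a section of $\wt P$ over some open set~$O$. The resulting map $O\times\Spin(n)\to\wt P|_O$ is a morphism of double covers of $P|_O$. It is bijective because both covers are connected over each fiber. Thus $\wt P$ is a principal $\Spin(n)$-bundle.

(b) Suppose first that $Y$ has dimension at most 2, and let $\sigma\in\cS(V)$. The positive framings $\Phi\colon Y\to P$ with $\Phi^*\sigma=0$ are exactly those that lift to sections of the bundle $\wt P$ of~(a). Since $\Spin(n)$ is 2-connected, a section exists and is unique up to homotopy. Hence:
\begin{quote}
$(*)$\quad over a CW complex of dimension at most 2, each parity vanishes on exactly one homotopy class of positive framings.
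\end{quote}
Conversely, if a framing $\Phi$ exists, then $w_2(V)=0$ and $\Phi^*(\xi\cdot\sigma)=\Phi^*\sigma+\xi$. By Proposition~\ref{torsor_prp}, exactly one parity vanishes on~$\Phi$.

For a general CW complex, $H^1(Y)\to H^1(Y_2)$ is bijective and $H^2(Y)\to H^2(Y_2)$ is injective. The restriction $\cS(V)\to\cS(V|_{Y_2})$ is therefore a bijection, again by Proposition~\ref{torsor_prp}.

(c) Given $\sigma$, let $\fs_\alpha$ be the set of positive framings of $\alpha$ on which $\sigma$ vanishes. By $(*)$ for $\alpha^*\sigma$, this is a single homotopy class. By $(*)$ for $G^*\sigma$, these classes satisfy the condition of Definition~\ref{dfn3}. Conversely, given $(\fs_\alpha)$, set $\sigma(\phi g)=\eta(g)$ for $\phi\in\fs_\alpha$. This is well-defined and satisfies \eqref{parity_e}. The condition of Definition~\ref{dfn3} supplies the framings required by~\ref{P2}. The two constructions are mutually inverse.

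In all three cases, the description of $\sigma$ is preserved by pullbacks.
\end{proof}

\subsection{Low ranks and Pin-structures}\label{low_subs}

For Definitions~\ref{dfn2} and \ref{dfn3}, the remaining structures are by definition Spin-structures on stabilizations of $V$ or $V_\pm$. The next lemma says that this is also the case for Definition~\ref{dfn1}.

\begin{lmm}\label{group_lmm}
In the perspective of Definition~\ref{dfn1}, there are natural bijections
\[
\Sp(V,\fo)\approx\Sp(2\tau\oplus V,\St^2\fo),\qquad
\cP^\pm(V)\approx\Sp(2\tau\oplus V_\pm,\St^2\fo_V^\pm).
\]
\end{lmm}

\begin{proof}
Let $W$ be the bundle on the right and $N\ge3$ be its rank. In the two cases, respectively, put
\[
\begin{array}{lll}
K=\SO(n),& P=\SO(V,\fo),& j(A)=I_2\oplus A;\\
K=\Or(n),& P=\Or(V),& j(A)=I_2\oplus A\oplus(\det A)I_k.
\end{array}
\]
The map sending $\phi$ to $(1,1,\phi)$ or $(1,1,\phi_\pm)$ embeds $P$ in $\SO(W)$ and identifies $\SO(W)$ with $P\times_K\SO(N)$. Let $\wt K\subset\Spin(N)$ be the preimage of $j(K)$. Restricting a double cover of $\SO(W)$ to $P$ turns a Spin-structure on $W$ into a lift of $P$ to a principal $\wt K$-bundle. The extension $\wt P\mapsto\wt P\times_{\wt K}\Spin(N)$ is the inverse construction.

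It remains to recognize $\wt K$. Its part over $\SO(n)$ is $\Spin(n)$, because $\pi_1(\SO(n))\to\pi_1(\SO(N))$ is onto for $n\ge2$; the case $n=1$ is clear. Suppose $K=\Or(n)$, and let $r=\mathrm{diag}(1,\ldots,1,-1)$. Let $\gamma(t)\in\SO(N)$ rotate each of the last $(k+1)/2$ coordinate planes by $\pi t$, so that $\gamma(1)=j(r)$. Lift $\gamma$ to a one-parameter subgroup $\wt\gamma$ of $\Spin(N)$. Then $\wt\gamma(1)^2=\wt\gamma(2)$, and this is the identity exactly when the number of planes is even. Thus $\wt\gamma(1)$ has order 2 if $k=3$ and order 4 if $k=1$.

The groups $\wt K$ and $\Pin^\pm(n)$ are both generated by $\Spin(n)$ and a lift of~$r$. This lift acts on $\Spin(n)$ by the unique automorphism covering conjugation by $r$, and it has the same square in both groups. Hence $\wt K\approx\Pin^\pm(n)$. As in \cite[Section~2.2]{CZ}, we fix a lift of $r$ in $\Pin^\pm(n)$ once and for all and match it with $\wt\gamma(1)$.
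\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main_thm}}]
Combine Proposition~\ref{equiv_prp} and Lemma~\ref{group_lmm} with the stabilization bijections for parities from Section~\ref{prop_sec}. In each perspective and each rank, this gives natural bijections of $\Sp(V,\fo)$ and $\cP^\pm(V)$ with the sets \eqref{model_e}.

These bijections take $\os_0(V,\fo)$ to $(\fo,\sigma_0)$. In rank at least 3, this is immediate from (a)--(c) in Proposition~\ref{equiv_prp}. In lower ranks, it holds because stabilization preserves the distinguished elements on both sides.

Transporting the action of Proposition~\ref{torsor_prp} and the operations \eqref{ops_e} along these bijections proves~(1). Composing the bijections for two perspectives proves (2) and~(3).
\end{proof}

Under these identifications, $\Co^\pm$ is the identity for Definitions~\ref{dfn2} and \ref{dfn3}. For Definition~\ref{dfn1}, it is the extension of the structure group from $\Pin^\pm(n)$ to $\Spin(n+k)$. These are the maps used in \cite{CZ}. The next statement therefore shows that the remaining operations also agree with those constructed there, one perspective at a time.

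\begin{prp}\label{unique_prp}
In each perspective, the maps $\Co^\pm$ and the properties of Section~\ref{prop_subs} determine the action of $H^1(Y)$, the maps $\os\mapsto\ov\os$, $\fR^\pm_\fo$, and $\St$, and the maps $\llrr{\cdot,\cdot}_\fe$ for all ordinary exact sequences~$\fe$.
\end{prp}

\begin{proof}
The properties prescribe the effect of each operation on orientations. By \ref{P1} and naturality, we may thus assume that $Y=S^1$. The group $H^1(S^1)=\Z_2$ has only one free action on a two-element set.

Oriented bundles over $S^1$, and exact sequences of them, are isomorphic to pullbacks from a point. Over a point, each set $\Sp(V,\fo)$ or $\cP^\pm(V)$ has one element. An operation involving only oriented bundles is therefore determined on the structures pulled back from a point, and then on all structures by equivariance. The two remaining operations are the sum with a Pin-structure and the stabilization of a Pin-structure. They are determined by (ses3) and (ses5).
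\end{proof}

\section{Relative Spin- and Pin-structures}\label{rel_sec}

Section~\ref{reldfn_subs} states the relative version of Theorem~\ref{main_thm}. We prove it in Section~\ref{relpf_subs}, replacing framed loops by surfaces with framed boundaries.

\subsection{Definitions and main theorem}\label{reldfn_subs}

Let $V$ be a vector bundle over $Y\subset X$.

\begin{dfn}[\cite{FOOO,So}]\label{reldfn1}
Suppose $(X,Y)$ is a CW pair. A \textsf{relative Spin-structure} on $(V,\fo)$ consists of an oriented bundle $E$ over $X_3$, possibly zero, and a Spin-structure $\fs$ on $(E\oplus V)|_{Y_2}$. Such pairs are taken up to oriented isomorphisms of $E$ and the replacement of $(E,\fs)$ by $(\tau\oplus E,\St\,\fs)$. \textsf{Relative $\Pin^\pm$-structures} on $V$ are defined likewise. We set $w_2(E,\fs)=w_2(E)\in H^2(X_3)=H^2(X)$.
\end{dfn}

For a map $g$ from a union of circles to $\GL(n)$, let $\eta(g)$ be the sum over the circles. Suppose $W$ is an orientable bundle over a bordered surface $\Sigma$ and $\phi$ is a framing of it along~$\partial\Sigma$. Choose a framing $\Phi$ over the components with boundary, and write $\phi=\Phi g$. Define
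\[
U(W,\phi)=\eta(g)+\langle w_2(W),[\Sigma^\bullet]\rangle,
\]
where $\Sigma^\bullet$ is the union of the closed components. By Lemma~\ref{loop_lmm}, this does not depend on~$\Phi$.

A \textsf{framed surface} is a map $u\colon(\Sigma,\partial\Sigma)\to(X,Y)$ from a bordered surface, together with a framing $\phi$ of $V$ along $u|_{\partial\Sigma}$.

\begin{dfn}\label{reldfn2}
A \textsf{relative parity} on an orientable $V$ is a $\Z_2$-valued function $\rho$ on framed surfaces with $\rho(u,\phi g)=\rho(u,\phi)+\eta(g)$ and
\begin{equation}\label{rel_e}
\sum_i\rho(u_i,\phi_i)=U\Big(G^*V,\bigsqcup_i\phi_i\Big).
\end{equation}
The latter is required whenever a bordered surface $G$ in $Y$ has the same boundary as $\bigsqcup u_i$ and the closed surface obtained by gluing them vanishes in $H_2(X)$. We denote the set of relative parities by $\cS_X(V)$.
\end{dfn}

For $\rk V\ge3$, this is the intrinsic definition \cite[Definition~6.3]{CZ} of a relative Spin-structure on $(V,\fo)$, written in terms of functions. The ``mod 2 homotopy class of trivializations'' assigned there to $u$ is the set of positive $\phi$ with $\rho(u,\phi)=0$; if $\Sigma$ is closed, it is the value $\rho(u)$. Disjoint unions of such classes correspond to sums of functions. Lower ranks and Pin-structures are defined by stabilization and by $V_\pm$, as before. The values of $\rho$ on closed surfaces define a class $w_2(\rho)\in H^2(X)$.

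In both perspectives, an absolute structure determines a relative one by a map $\iota$. It takes $E=0$ in the first perspective and sums over the boundary circles in the second. Let $\delta\colon H^1(Y)\to H^2(X,Y)$ be the coboundary.

\begin{thm}[{\cite[Theorem~6.4]{CZ}}]\label{rel_thm}
The following hold in the intrinsic perspective for every pair $(X,Y)$, and in that of Definition~\ref{reldfn1} for every CW pair.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A relative Spin- or $\Pin^+$-structure with $w_2=\mu$ exists if and only if $\mu|_Y=w_2(V)$. For $\Pin^-$, the condition is $\mu|_Y=w_2(V)+w_1(V)^2$.
\item SpinPin 2--7 hold with $H^1(Y)$, $w_1$, and $\os_0$ replaced by $H^2(X,Y)$, $\delta w_1$, and $\iota\os_0$. The action of $\xi$ adds $\xi|_X$ to $w_2$. The class $w_2$ is additive under $\llrr{\cdot,\cdot}_\fe$ and is preserved by the other operations.
\item The map $\iota$ is equivariant with respect to $\delta$ and commutes with all operations. Its image consists of the structures with $w_2=0$.
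\end{enumerate}
For a CW pair, the two perspectives are canonically identified, compatibly with $\iota$ and all of the above.
\end{thm}

\subsection{Proof of Theorem~\ref{rel_thm}}\label{relpf_subs}

Orient $V$, and let $F=F^+$ be its bundle of positive bases. The groups of the pairs $(Y,F)$ and $(X,F)$ are those of the maps $F\to Y$ and $F\to X$, defined by mapping cylinders. A positively framed surface has a class $[u,\phi]\in H_2(X,F)$. We use two standard facts on unoriented bordism \cite[Section~17]{CF}. Every absolute or relative mod~2 homology class of degree~2 is represented by a surface, and every null-homologous collection of loops bounds a surface.

The Serre spectral sequence of the pair $(Y,F)$ gives
\[
H^1(Y,F)=0,\qquad H^2(Y,F)=H^0\big(Y;H^1(\GL^+(n))\big).
\]
Let $U\in H^2(Y,F)$ correspond to~$\eta$. Its image in $H^2(Y)$ is $d_2\eta=w_2(V)$. The difference $[u,\phi g]-[u,\phi]$ is represented by constant disks with boundary framings given by~$g$, and $U$ takes the value $\eta(g)$ on them. It follows that $U[G,\phi]=U(G^*V,\phi)$ for surfaces $G$ in~$Y$.

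\begin{lmm}\label{rel_lmm}
Evaluation identifies $\cS_X(V)$ with the set of classes in $H^2(X,F)$ that restrict to $U$.
\end{lmm}

\begin{proof}
A class restricting to $U$ transforms correctly under $\phi\mapsto\phi g$, by the preceding paragraph. It extends to negative framings as in Proposition~\ref{torsor_prp}. It satisfies \eqref{rel_e} because $[G,\bigsqcup\phi_i]+\sum[u_i,\phi_i]$ is the image of the class of the glued surface.

Conversely, let $\rho\in\cS_X(V)$ and suppose $\sum[u_i,\phi_i]=0$. The loops $\bigsqcup\phi_i$ are then null-homologous in $F$ and bound a surface $\Phi$ there. The closed surface glued from $\pi\Phi$ and the $u_i$ vanishes in $H_2(X,F)$, so its class comes from $H_2(F)$. After adding a closed surface in $F$ to $\Phi$, we may assume that this class is zero. Now \eqref{rel_e} with $G=\pi\Phi$ gives $\sum\rho(u_i,\phi_i)=0$, since $\Phi$ frames $G^*V$. Thus $\rho$ descends to a linear functional on $H_2(X,F)$. By \eqref{rel_e} with $u_1=G$, it restricts to~$U$.
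\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{rel_thm}: intrinsic perspective}]
By Lemma~\ref{rel_lmm} and the exact sequence
\[
0=H^1(Y,F)\lra H^2(X,Y)\lra H^2(X,F)\lra H^2(Y,F),
\]
the group $H^2(X,Y)$ acts freely and transitively on $\cS_X(V)$ when this set is nonempty. The class $w_2(\rho)$ is the image of $\rho$ in $H^2(X)$. Hence $w_2(\rho)|_Y=w_2(V)$ and $w_2(\xi\cdot\rho)=w_2(\rho)+\xi|_X$.

Suppose $\mu|_Y=w_2(V)$. Then $\mu$ vanishes on $F$ and so comes from some $\rho_0\in H^2(X,F)$. The class $\rho_0|_{(Y,F)}-U$ vanishes in $H^2(Y)$ and so is the coboundary of some $\kappa\in H^1(F)$. Subtracting the coboundary of $\kappa$ in $H^2(X,F)$ from $\rho_0$ gives a relative parity with $w_2=\mu$. Applied to $V$ and $V_\pm$, this proves~(a).

The relative parities with $w_2=0$ are the coboundaries of those $\sigma\in H^1(F)$ that restrict to $\eta$ on the fibers. By \eqref{Milnor_e}, these are the elements $\iota\sigma$.

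Define the operations by \eqref{sum_e} and \eqref{ops_e}, with $(u,\phi)$ in place of $\phi$ and $\iota\sigma_0$ in place of~$\sigma_0$. They preserve the condition \eqref{rel_e}, because
\[
U(W'\oplus W'',\phi'\oplus\phi'')=U(W',\phi')+U(W'',\phi''),\qquad U(W_\pm,\phi_\pm)=U(W,\phi)
\]
by \eqref{eta_e} and the Whitney formula. Summing Lemma~\ref{sign_lmm} over the boundary circles gives $\Psi^*\rho=\delta w_1(W')\cdot\rho$. The verifications of Section~\ref{prop_sec} now apply without change. In particular, $\St$ is a bijection, which identifies the structures in low ranks with $\cS_X(V)$. Evaluating the formulas on closed surfaces gives the claims about $w_2$. Summing them over boundary circles gives the rest of~(c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{rel_thm}: Definition~\ref{reldfn1} perspective}]
It suffices to find a natural bijection with $\cS_X(V)$ that respects $w_2$ and~$\iota$. The orientation of $E$ identifies $(E\oplus V)_\pm$ with $E\oplus V_\pm$, compatibly with stabilization and oriented isomorphisms of~$E$. We therefore need to consider only Spin-structures.

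The restrictions $H^2(X,Y)\to H^2(X_3,Y_2)$ and $H^2(X)\to H^2(X_3)$ are bijective, and $H^2(Y)\to H^2(Y_2)$ is injective. By the intrinsic case, we may thus assume that $(X,Y)=(X_3,Y_2)$. For $m\ge3$, the map $w_2\colon B\SO(m)\to K(\Z_2,2)$ is bijective on $\pi_i$ for $i\le3$ and onto on~$\pi_4$. Oriented rank $m$ bundles over $X$ are therefore classified by $w_2\in H^2(X)$.

Such a bundle $E$ has the relative parity $U_E(u,\psi)=U(u^*E,\psi)$ on $E|_Y$. It is the restriction of the class $U$ of $E$ over $X$, and $w_2(U_E)=w_2(E)$. Given $(E,\fs)$, regard $\fs$ as a parity by Proposition~\ref{equiv_prp}, and define $\rho\in\cS_X(V)$ by
\begin{equation}\label{Theta_e}
U_E\oplus\rho=\iota\fs.
\end{equation}
There is a unique solution. Indeed, $w_2(V)=w_2(E)|_Y$, so $\rho\mapsto U_E\oplus\rho$ is an equivariant map between nonempty sets with free transitive actions. The solution has $w_2(\rho)=w_2(E)$. It is unchanged by oriented isomorphisms and stabilizations of $E$, and it equals $\iota\fs$ if $E=0$.

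Given any $\rho$, choose $E$ with $w_2(E)=w_2(\rho)$. Then $U_E\oplus\rho$ has $w_2=0$ and so equals some $\iota\fs$. This proves surjectivity.

Suppose $(E,\fs)$ and $(E',\fs')$ give the same $\rho$. Since $w_2(E)=w_2(E')$, we may assume after stabilizing that $E=E'=3\tau\oplus E_0$. By \eqref{Theta_e}, $\iota\fs=\iota\fs'$, and so $\fs'=\xi|_Y\cdot\fs$ for some $\xi\in H^1(X)$. Since $\dim X\le3$, there is a map $h\colon X\to\R\mathbb P^3=\SO(3)$ with $h^*\eta=\xi$. By \eqref{parity_e}, the automorphism $h\oplus\mathrm{id}$ of $E$ carries $\fs$ to~$\fs'$. This proves injectivity.
\end{proof}

\end{document}
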